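\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
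\newcommand{\cox}{\mathrm{cox}}

\title{JM elements, exotic sheaves and vanishing in knot homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Oblomkov and Rozansky showed that multiplying a braid by Jucys--Murphy elements twists its sheaf on the nested Hilbert scheme by a line bundle. For Coxeter links on any number $n$ of strands, we prove that the twisted complex has no cohomology in positive degrees as soon as the exponents are dominant. The negative degrees vanish for all dominant exponents if and only if $n\le5$. Negu\c{t}'s positivity conjecture for generalized $q,t$-Catalan numbers, and the convex curve conjecture of Blasiak, Haiman, Morse, Pun and Seelinger, hold for $n\le 5$ and fail for every $n\ge6$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{OR16} Oblomkov and Rozansky attach to a braid $\beta$ on $n$ strands a complex of sheaves $\mathbb S_\beta$ on a noncommutative nested Hilbert scheme. Its hypercohomology is the Khovanov--Rozansky homology of the closure of $\beta$ \cite{OR20}. The main theorem of \cite{OR17} says that Jucys--Murphy (JM) elements act on this hypercohomology through line bundles. Here we study the degrees in which the twisted cohomology lives when $\beta$ is a Coxeter braid.

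We first fix notation. Let $V=\CC^n$ and $G=GL_n$. Let $B$ be the group of \emph{lower} triangular matrices, $\frb$ its Lie algebra and $\frn$ the nilradical. Thus our indices run in the order opposite to that of \cite{OR17}. The free nested Hilbert scheme is
\[
H_n=\{(X,Y,v)\in\frb\times\frn\times V\mid \CC\langle X,Y\rangle v=V\}/B .
\]
The quotient of $V$ given by the first $k$ coordinates descends to a vector bundle $\cT_k$. Put $\cL_k=\ker(\cT_k\to\cT_{k-1})$ and $\cB=\cT_n^\vee$. The JM elements are $\delta_k=\sigma_{k-1}\cdots\sigma_1^2\cdots\sigma_{k-1}$. For $a\in\ZZ^n$ write $\delta^a=\prod_{k\ge2}\delta_k^{a_k}$ and $\cL^a=\bigotimes_k\cL_k^{a_k}$. The bundle $\cL_1$ is trivial, so $a_1$ plays no role.

For $S\subset\{1,\dots,n-1\}$ let $\cox_S$ be the product of the $\sigma_i$, $i\notin S$, in monotone order. Put
\[
\frb_S=\{X\in\frb\mid X_{ii}=X_{i+1,i+1}\text{ for }i\notin S\},\qquad
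\frn_S=\{Z\in\frn\mid Z_{i+1,i}=0\text{ for }i\notin S\}.
\]
On the subvariety $H_n^S\subset H_n$ where $X\in\frb_S$, the commutator $[X,Y]$ is a section of $\frn_S$. Let $Z^S_n$ be its zero scheme and $K_S$ its Koszul complex, placed in degrees $\le0$. Set
\[
\HH^{i,k}(S,a)=\HH^i\bigl(H_n^S,\,K_S\otimes\cL^a\otimes\Lambda^k\cB\bigr),\qquad 0\le k\le n .
\]

\begin{theorem}[\cite{OR17,ORCox}]\label{thm:OR}
For every braid $\beta$,
\[
\HH(\mathbb S_{\beta\delta^a}\otimes\Lambda^k\cB)=\HH(\mathbb S_\beta\otimes\cL^a\otimes\Lambda^k\cB).
\]
For $\beta=\cox_S$ this space is $\bigoplus_i\HH^{i,k}(S,a)$.
\end{theorem}

The scaling weights of $X$ and $Y$ have even homological degree. So for fixed $k$ the parity of a class in link homology is, up to an overall shift, the parity of $i$. We use Theorem~\ref{thm:OR} only to translate our results into statements about links.

\subsection{Jucys--Murphy elements and vanishing}

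A corollary in \cite{OR17} expresses the homology of $\delta^a$ through global sections when the exponents are sufficiently large. It rests on Serre vanishing. This gives no bound, applies only deep inside the ample cone,\footnote{The bundle $\det\cT_n$, stated to be ample in \cite{OR17}, is only nef for $n\ge3$. It is trivial on a curve along which only $\cT_2$ varies.} and does not control the homology of the Koszul complex. Our first two theorems address these points.

Call $a$ \emph{dominant} if $a_2\ge\dots\ge a_n\ge0$. Call $a\in\ZZ^n$ \emph{convex} if
\[
a_i=\lfloor f(i-1)\rfloor-\lfloor f(i)\rfloor\qquad(1\le i\le n)
\]
for a convex function $f:[0,n]\to\RR$. A pair $(S,a)$ is \emph{admissible} if $a$ is dominant, or if $S=\emptyset$ and $a$ is convex with nonnegative entries.

\begin{theorem}\label{thm:A}
For every $n$ and every admissible pair $(S,a)$, we have $\HH^{i,k}(S,a)=0$ for $i>0$.
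\end{theorem}

Some condition on the order of the exponents is needed. For $n=3$, $S=\emptyset$ and $(a_2,a_3)=(0,2)$ there is cohomology in degree one \cite[\S2.2]{GHSR}.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item Let $n\le5$ and let $(S,a)$ be admissible. Then $\HH^{i,k}(S,a)=0$ for $i\neq0$, and $\HH^{0,k}(S,a)=H^0(Z_n^S,\cL^a\otimes\Lambda^k\cB)$.
\item Let $n\ge6$, and put $a_{n+1}=0$. There is an $N$ such that, whenever $a_j-a_{j+1}\ge N$ for $2\le j\le n$, both $\HH^{0,k}(S,a)$ and $\HH^{-1,k}(S,a)$ are nonzero for all $S$ and $k$.
\end{enumerate}
\end{theorem}

Thus the closures of $\cox_S\delta^a$ have homology of one parity for all dominant $a$ exactly when $n\le5$. For $n\le5$ the Poincar\'e series is the equivariant Euler characteristic, so it can be computed by localization.

In case (2) a fixed point sum gives only the Euler characteristic. This disproves the localization formula for the Poincar\'e series that is conjectured for Coxeter links in \cite{ORCox}. It also shows that for $n\ge 6$ the localization theorem stated there for $\delta^a$ must be read as a statement about Euler characteristics. We do not classify the dominant $a$ for which parity survives when $n\ge6$.

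\subsection{Positivity}

Let $P_n\subset H_n$ be the locus where $X\in\frn$. Let $K$ be the Koszul complex of the section $[X,Y]\in[\frn,\frn]$, both on $\frn\times\frn$ and on $P_n$. The generalized $q,t$-Catalan number of \cite[\S\S2.1--2.3]{GHSR} is the equivariant Euler characteristic
\[
F(a_2,\dots,a_n)=\chi(P_n,K\otimes\cL^a)\in\ZZ[q,t].
\]
Here the entries of $X$ and $Y$ have weights $q$ and $t$, and the entries of $a$ are nonnegative. Negu\c{t} conjectured that $F$ has nonnegative coefficients when $a$ is dominant; see \cite{GHSR}.

A stronger conjecture is \cite[Conjecture 7.1.1]{BHMPS}. It concerns the series
\[
\cH_b=\sum_{w\in S_n}w\left(\frac{z^b\prod_{i+1<j}(1-qtz_i/z_j)}{\prod_{i<j}(1-z_j/z_i)(1-qz_i/z_j)(1-tz_i/z_j)}\right),
\]
whose polynomial part is the symmetric function $\omega(D_b\cdot1)$ of that paper. The vector $b$ counts the south steps of the highest lattice path under a convex curve, so it is convex in our sense. The conjecture asserts that the polynomial characters of $GL_n$ occur in $\cH_b$ with coefficients in $\NN[q,t]$. The coefficient of $s_{(|b|)}$ is $F(b_2,\dots,b_n)$.

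\begin{theorem}\label{thm:C}
Both conjectures are true for $n\le5$ and false for every $n\ge6$. In the polynomial $F(50,35,30,5,1)$, the coefficients of total degree $159$ add up to $-1882$.
\end{theorem}

\subsection{The affine braid group and earlier work}

Negu\c{t}'s conjecture was proved for $n\le4$ in \cite{GHSR}. Turner \cite{Tu} proved parity for products of nested full twists on at most four strands. For paths under a straight line, positivity is proved in \cite{BHMPS} and the knot homology is computed in \cite{CGHM}. Ma \cite{Ma} has a vanishing theorem for sheaves attached to torus knots.

It is known that nested Hilbert schemes have excess dimension for large $n$ \cite{GNR}, and that the commuting variety of $\frn$ stops being equidimensional at $n=6$ \cite{GR}. Su \cite{Su} recently used an excess intersection to find odd homology for an algebraic knot on $32$ strands. Theorem~\ref{thm:B}(2) uses the same mechanism in a simpler setting.

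Our proof of Theorem~\ref{thm:A} uses the action of the affine braid group on coherent sheaves on $T^*(G/B)$ \cite{Ri,BR}. We express $K$ as the pull-back of the kernel of a projector in rank $n-1$, and we filter this kernel by Bezrukavnikov's exotic sheaves. This lifts to sheaves the way in which \cite{BHMPS} uses a Cauchy identity for nonsymmetric Hall--Littlewood polynomials. Each graded piece is then controlled by a positive affine braid. The principle that positive braids act right exactly is due to Bezrukavnikov and Mirkovi\'c \cite{BM}. Propp \cite{Pr} applies it to a different trace.

There are four more sections. Section~\ref{sec:hilb} removes the stability condition. Section~\ref{sec:braid} collects what we need about the affine braid group. Section~\ref{sec:kernel} proves Theorem~\ref{thm:A}, and Section~\ref{sec:neg} proves Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Nested Hilbert schemes}\label{sec:hilb}

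\subsection{Conventions}
Let $e_1,\dots,e_n$ be the diagonal characters of $B$. Put $\alpha_i=e_i-e_{i+1}$, $e_J=\sum_{i\in J}e_i$ and $\alpha_J=\sum_{i\in J}\alpha_i$. The function $X_{ij}$ has weight $e_j-e_i$. On a $B$-variety $U$, the character $\mu$ defines a line bundle $\cO(\mu)$, and $R\Gamma(U/B,-)$ denotes derived invariant sections. On $H_n$ we have $\cO(\mu)=\cL^\mu$.

We write $D^{\le r}$ for complexes of vector spaces with no cohomology above degree $r$. An object is \emph{built from} a list of objects if it is obtained from them by finitely many extensions, without shifts. ``Decreasing'' and ``increasing'' are meant in the weak sense.

\subsection{The stability condition}
Let $R$ be one of the $B$-modules $\frn\oplus\frn\oplus V$ and $\frn\oplus\frb$, where $B$ acts on the summand $\frb$ by left multiplication. View an element of $R$ as a matrix with $n$ rows. In both cases row $k$ has $2k-1$ free entries. Let $U_k\subset R$ be the open set where the first $k$ rows are linearly independent. In the first case $U_n/B=P_n$, by Nakayama's lemma.

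The next lemma is an elementary case of the quantization theorem of \cite{Te}.

\begin{lemma}\label{lem:stab}
If $\mu_k>-k$, then restriction $R\Gamma(U_{k-1}/B,\cO(\mu))\to R\Gamma(U_k/B,\cO(\mu))$ is an isomorphism.
\end{lemma}
\begin{proof}
Both open sets are pulled back from the stack of the first $k$ rows modulo $B_k$. The push-forward of $\cO(\mu)$ to this stack is computed by a Chevalley--Eilenberg complex for $\ker(B_n\to B_k)$. Its even generators are the coordinates in the rows $i>k$, and its odd generators are the coordinates on the same rows of $\frn$. They have weights $e_j-e_i$ or $-e_i$, with $i>k$ and $j<i$. Hence its terms are built from line bundles $\cO(\nu)$ with $\nu_k\ge\mu_k$. So we may assume $n=k$.

The unipotent part of $\ker(B_k\to B_{k-1})$ adds linear combinations of the earlier rows to row $k$. Therefore $U_{k-1}/B_k$ is a vector bundle of rank $(2k-1)-(k-1)=k$ over the stable quotient in rank $k-1$, taken modulo scaling. The substack $U_k/B_k$ is the complement of the zero section. The local cohomology of $\cO(\mu)$ along the zero section has scaling weights at least $\mu_k+k>0$, so it has no invariants.
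\end{proof}

The proof also shows that $P_n\to P_{n-1}$ is a $\PP^{n-1}$-bundle with $\cO(1)=\cL_n$. The push-forward of $\cL_n$ is
\begin{equation}\label{eq:E}
E=\ker(\cT_{n-1}^{\oplus2}\oplus\cO\to\cT_{n-1}),\qquad \det E\cong\det\cT_{n-1}.
\end{equation}
In the same way, with $X-X_{kk}$ in place of $X$ at step $k$, the diagonal of $X$ makes $H_n$ an iterated projective bundle over $\CC^n$.

\section{Affine braid group and exotic sheaves}\label{sec:braid}

\subsection{Generators}
Let $\cD_n=D^b\mathrm{Coh}^B(\frn)=D^b\mathrm{Coh}^G(T^*(G/B))$, and let $\theta_\mu$ be the tensor product with $\cO(\mu)$. Consider the reduced variety of triples consisting of a nilpotent matrix and two flags that it preserves, the flags agreeing outside step $i$. Let $T_i$ be the pull-push functor through this variety. We quote the following from \cite{Ri,BR}; see \cite[\S\S2.2, 3.1]{MR}.

\begin{enumerate}
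\item[(B1)] The $T_i$ are equivalences. They satisfy the braid relations and commute with tensoring by $G$-modules. Also $\theta_{e_i}=T_i\theta_{e_{i+1}}T_i$, and $T_i\theta_\mu=\theta_\mu T_i$ if $\mu_i=\mu_{i+1}$.
\item[(B2)] There are functors $Q_i$ and distinguished triangles $Q_iM\to T_iM\to M$ and $M\to T_i^{-1}M\to Q_iM$.
\end{enumerate}

For $w\in S_n$ define $T_w$ by a reduced word. Put $\pi=\theta_{e_n}T_{n-1}\cdots T_1$. By (B1),
\begin{equation}\label{eq:pi}
\pi T_i=T_{i-1}\pi\quad(i\ge2),\qquad \theta_{e_k}T_{k-1}\cdots T_1=T_k\cdots T_{n-1}\pi .
\end{equation}
Call a functor \emph{positive} if it is a product of the $T_i$ and $\pi^{\pm1}$. For $u\in S_{n-1}$, let $u^+$ be the same permutation acting on $\{2,\dots,n\}$.

Call $c\in\RR^n$ \emph{generic} if no $c_i$ and no $c_i-c_j$ with $i\ne j$ is an integer. For such $c$, let $w$ be the permutation for which the fractional parts of $c_{w(1)},\dots,c_{w(n)}$ increase. Put $g_c=\theta_{\lfloor c\rfloor}T_w$.

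\begin{lemma}\label{lem:walk}
If $c$ and $c'$ are generic and $c'-c$ is decreasing, then $g_c^{-1}g_{c'}$ is positive. In particular $\theta_\lambda$ is positive for decreasing $\lambda$.
\end{lemma}
\begin{proof}
After a small common translation of $c$ and $c'$, the segment between them crosses one wall at a time.

Consider a wall $c_i-c_j\in\ZZ$ with $i<j$. There the fractional part of $c_i$ overtakes that of $c_j$. So $w$ is replaced by some $ws_k$ of greater length, and $g_c$ by $g_cT_k$.

Suppose next that $c_k$ increases through an integer. Before the crossing $w=s_k\cdots s_{n-1}u$ with $u\in S_{n-1}$. After it the permutation is $s_{k-1}\cdots s_1u^+$. Lengths add in both products. By \eqref{eq:pi},
\[
\theta_{e_k}T_{k-1}\cdots T_1T_{u^+}=T_k\cdots T_{n-1}T_u\,\pi ,
\]
so $g_c$ is replaced by $g_c\pi$. The opposite crossing gives $g_c\pi^{-1}$.

For the last assertion take $0<c_1<\dots<c_n<1$ and $c'=c+\lambda$.
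\end{proof}

\subsection{Standard and costandard objects}
There are objects $\nabla_\lambda,\Delta_\lambda\in\cD_n$, $\lambda\in\ZZ^n$, with the following properties \cite{Be}, \cite[\S\S2.3--2.5 and \S3]{MR}. We forget the $\mathbb G_m$-grading used in these references.

\begin{enumerate}
\item[(E1)] Each of the two families is an exceptional collection in a suitable order. The complex $\RHom(\Delta_\lambda,\nabla_\mu)$ is $\CC$ for $\lambda=\mu$ and zero otherwise.
\item[(E2)] We have $\nabla_\lambda=\cO(\lambda)$ for decreasing $\lambda$, and $\Delta_\lambda=\cO(\lambda)$ for increasing $\lambda$. If $\lambda_i\ge\lambda_{i+1}$, then $T_i^{-1}\nabla_\lambda=\nabla_{s_i\lambda}$ and $T_i\Delta_\lambda=\Delta_{s_i\lambda}$.
\item[(E3)] Let $\cP_d$ be the triangulated subcategory generated by the $\cO(\kappa)$ with $\kappa\in\NN^n$ and $|\kappa|=d$. It is stable under the $T_i^{\pm1}$. It is generated by the $\nabla_\kappa$ with these indices, and also by the $\Delta_\kappa$.
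\end{enumerate}
In (E3), $\cP_d$ is the category attached in \cite{MR} to the convex hull of the orbit of $de_1$. The centre of $G$ splits $\cD_n$ into a direct sum, and we put $\cP=\bigoplus_d\cP_d$. All complexes $\RHom$ in $\cD_n$ have finite total dimension.

We shall use the following standard fact. Let $(A_i)$ be a finite exceptional collection, and suppose that $\RHom(A_i',A_j)$ is $\CC$ for $i=j$ and zero otherwise. Then
\begin{equation}\label{eq:filt}
\text{every }M\in\langle A_i\rangle\text{ is built from the objects }A_i\otimes\RHom(A'_i,M).
\end{equation}
Indeed, $M$ has a semiorthogonal filtration with pieces $A_i\otimes C_i$, and applying $\RHom(A_i',-)$ identifies $C_i$.

\begin{lemma}\label{lem:rot}
Let $\lambda^\dagger=(\lambda_2,\dots,\lambda_n,\lambda_1+1)$. Then $\pi\nabla_\lambda=\nabla_{\lambda^\dagger}$ and $\pi\Delta_\lambda=\Delta_{\lambda^\dagger}$.
\end{lemma}
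\begin{proof}
By \eqref{eq:pi} and (E2) we may assume that $(\lambda_2,\dots,\lambda_n)$ is decreasing. Move $\lambda_1$ to a position $k$ such that the resulting vector $\nu$ and $\nu+e_k$ are both decreasing. Then $\nabla_\lambda=T_1^{-1}\cdots T_{k-1}^{-1}\cO(\nu)$. By \eqref{eq:pi} and (E2),
\[
\pi\nabla_\lambda=T_{n-1}^{-1}\cdots T_k^{-1}\cO(\nu+e_k)=\nabla_{\lambda^\dagger}.
\]
For $\Delta_\lambda$, replace ``decreasing'' by ``increasing''.
\end{proof}

Let $\cC$ be the class of objects built from the $\nabla_\lambda[j]$ with $j\ge0$.

\begin{prop}\label{prop:pos}
Positive functors preserve $\cC$. If $M\in\cC$ and $W$ is a finite-dimensional $G$-module, then $\RHom(\Delta_\lambda,W\otimes M)\in D^{\le0}$ for all $\lambda$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:rot} treats $\pi^{\pm1}$. If $\lambda_i\le\lambda_{i+1}$, then $T_i\nabla_\lambda=\nabla_{s_i\lambda}$. Otherwise $T_i^{-1}\nabla_\lambda=\nabla_{s_i\lambda}$. In that case the second triangle in (B2) gives $Q_i\nabla_\lambda\in\cC$, and the first gives $T_i\nabla_\lambda\in\cC$.

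By (E2) and Lemma~\ref{lem:walk}, some positive functor sends $\Delta_\lambda$ to $\cO$. So it suffices to bound $\RHom(\cO,W\otimes\nabla_\mu)$. Since $T_i\cO=\cO$, we may assume that $\mu$ is decreasing. The complex is then $(W\otimes R\Gamma(T^*(G/B),\cO(\mu)))^G$. It lies in degree zero by Broer's theorem that dominant line bundles on $T^*(G/B)$ have no higher cohomology \cite{Br}.
\end{proof}

\subsection{Change of rank}
Put $m=n-1$. The upper left and lower right $m\times m$ blocks define smooth morphisms $p',p'':\frn_n/B_n\to\frn_m/B_m$.

A modification of a flag at step $j<m$ is the same as a modification of the induced flag in the $m$-dimensional quotient. So the correspondence defining $T_j$ in rank $n$ is the base change along $p'$ of the one in rank $m$. Flat base change gives $p'^*T_j=T_jp'^*$. Similarly $p''^*T_j=T_{j+1}p''^*$.

If $\kappa\in\NN^m$ is decreasing, so is $(\kappa,0)$. If it is increasing, so is $(0,\kappa)$. Hence (E2) gives, for all $\kappa\in\NN^m$ and $u\in S_m$,
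\begin{equation}\label{eq:pull}
p'^*T_u\nabla_\kappa=T_u\nabla_{(\kappa,0)},\qquad p''^*T_u\Delta_\kappa=T_{u^+}\Delta_{(0,\kappa)} .
\end{equation}

\section{Geometric realization of the Cauchy kernel}\label{sec:kernel}

In the first two subsections, $\cP$, $\cC$, $T_i$ and $\pi$ refer to rank $m=n-1\ge1$.

\subsection{The kernel}
Let $(b',b'')\in B_m\times B_m$ act on $\frn_m\times\frn_m\times\frb_m$ by
\[
(Y',Y'',x)\mapsto(b'Y'b'^{-1},\ b''Y''b''^{-1},\ b''xb'^{-1}).
\]
The equation $xY'-Y''x\in\frn_m$ is equivariant. Let $\cK$ be the push-forward of its Koszul complex to $\frn_m\times\frn_m$.

Give the entries of $x$ and the Koszul generators degree one. Then $\cK=\bigoplus_d\cK_d$, and $\cK_d$ is a bounded complex whose terms are built from line bundles $\cO(\kappa)\boxtimes\cO(-\kappa')$ with $\kappa,\kappa'\in\NN^m$ and $|\kappa|=|\kappa'|=d$. For $J\subset\{1,\dots,m\}$ put
\[
\cK^J=\cK\otimes(\cO(e_J)\boxtimes\cO(-e_J)).
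\]

A matrix $X\in\frn_n$ is determined by its lower left corner $x\in\frb_m$, where $x_{ij}=X_{i+1,j}$. The same corner of $[X,Y]$ is $xY'-Y''x$, where $Y'$ and $Y''$ are the two diagonal $m\times m$ blocks of $Y$. Therefore, for any weight $\mu$ and any $G$-module $W$,
\begin{equation}\label{eq:trace}
R\Gamma\bigl(\frn_n^2/B_n,\,K\otimes\cO(\mu+\alpha_J)\otimes W\bigr)
=R\Gamma\bigl(\frn_n/B_n,\,(p',p'')^*\cK^J\otimes\cO(\mu)\otimes W\bigr).
\end{equation}

Let $\tau_J:\cD_m\to\cD_m$ be the functor with kernel $\cK^J$, going from the second factor to the first. Thus $\tau_J=\theta_{e_J}\tau_\emptyset\theta_{-e_J}$. Put $\cP^J=\theta_{e_J}\cP\subset\cP$. We abbreviate $\tau_{\{i\}}$ to $\tau_i$.

\begin{prop}\label{prop:proj}
The functor $\tau_J$ is right adjoint to the inclusion of $\cP^J$ in $\cD_m$. If every element of $J$ is smaller than $i$, then $\tau_{J\cup\{i\}}=\tau_i\tau_J$.
\end{prop}
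\begin{proof}
We apply Lemma~\ref{lem:stab} to the pair $(Y'',x)$ and the second copy of $B_m$, with $Y'$ as a parameter. Two observations are needed.

First, row $k$ contains $k-1$ equations. So every weight $\nu$ of the Koszul complex for the second copy of $B_m$ has $\nu_k\ge-(k-1)$.

Second, where $xY'=Y''x$, the image of the upper left $k\times k$ block of $x$ is stable under the same block of $Y''$, which is nilpotent. On this locus, $U_k$ is therefore the set where $x_{11}\cdots x_{kk}\ne0$.

For the first claim we may take $J=\emptyset$. Where $x$ is invertible, the Koszul complex resolves the graph $Y''=xY'x^{-1}$, and this graph is the kernel of the identity functor. Restriction thus gives a natural map $\tau_\emptyset M\to M$. By the two observations and Lemma~\ref{lem:stab}, it is an isomorphism for $M=\cO(\kappa)$ with $\kappa\in\NN^m$. Hence it is an isomorphism on $\cP$.

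The form of $\cK_d$ shows that $\tau_\emptyset M=0$ whenever $\RHom(\cP,M)=0$. By (E3), every object is an extension of such an $M$ by an object of $\cP$. This proves the first claim.

For the second claim, multiplication by $\prod_{j\in J}x_{jj}$ gives a map $\tau_{J\cup\{i\}}\to\tau_i$. Evaluate it on $\cO(\kappa)$ with $\kappa-e_J\in\NN^m$. On both sides Lemma~\ref{lem:stab} applies for all $k\le i-1$. So both sides can be computed on $U_{i-1}$, where the multiplier is invertible on the support of the complex. Thus the map is an isomorphism on $\cP^J$. Since $\cP^{J\cup\{i\}}\subset\cP^J$, adjunction now gives $\tau_{J\cup\{i\}}=\tau_{J\cup\{i\}}\tau_J=\tau_i\tau_J$.
\end{proof}

\subsection{Filtration by exotic sheaves}

\begin{lemma}\label{lem:amp}
If $M\in\cP\cap\cC$, then $(\tau_JM)[\,|J|\,]\in\cP\cap\cC$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:proj} it suffices to treat $J=\{i\}$. Put $g=T_i\cdots T_{m-1}$. By \eqref{eq:pi} and (E3), $\cP^{\{i\}}=g\pi\cP$. By Lemma~\ref{lem:rot}, this category is generated by the $g\nabla_\kappa$ with $\kappa\in\NN^m$ and $\kappa_m\ge1$. It is also generated by the $g\Delta_\kappa$ with the same indices.

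Let $C\in\cP$ be the cone of $\tau_iM\to M$. By \eqref{eq:filt}, $C$ is built from the objects $g\nabla_\kappa\otimes\RHom(g\Delta_\kappa,C)$, $\kappa\in\NN^m$.

If $\kappa_m\ge1$, the second factor vanishes by adjunction. If $\kappa_m=0$, then $\RHom(g\Delta_\kappa,\tau_iM)=0$ by (E1), so the second factor is $\RHom(g\Delta_\kappa,M)$. In this case (E2) shows that $g\Delta_\kappa=\Delta_\nu$, where $\nu$ is obtained from $\kappa$ by moving the final zero to position $i$. So the second factor lies in $D^{\le0}$.

Since $g\nabla_\kappa\in\cC$, we obtain $C\in\cC$. Finally, $(\tau_iM)[1]$ is built from $C$ and $M[1]$.
\end{proof}

\begin{prop}\label{prop:cauchy}
Fix $u\in S_m$. Each graded summand of $\cK^J$ is built from the objects
\[
\bigl(T_u\nabla_\kappa\boxtimes(T_u\Delta_{\kappa'})^\vee\bigr)\otimes\RHom(T_u\Delta_\kappa,\tau_JT_u\nabla_{\kappa'}),\qquad\kappa,\kappa'\in\NN^m .
\]
In particular, each $\cK_d$ is built from the objects $T_u\nabla_\kappa\boxtimes(T_u\Delta_\kappa)^\vee$.
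\end{prop}
\begin{proof}
By (E1), (E3) and the K\"unneth formula, the objects $T_u\nabla_\kappa\boxtimes(T_u\Delta_{\kappa'})^\vee$ with $|\kappa|=|\kappa'|=d$ form an exceptional collection. The category that they generate contains the corresponding summand of $\cK^J$.

The objects $T_u\Delta_\kappa\boxtimes(T_u\nabla_{\kappa'})^\vee$ are dual to this collection in the sense of \eqref{eq:filt}. By the definition of $\tau_J$, the complex of morphisms from such an object to $\cK^J$ is $\RHom(T_u\Delta_\kappa,\tau_JT_u\nabla_{\kappa'})$. The last assertion holds because $\tau_\emptyset$ is the identity on $\cP$.
\end{proof}

\subsection{Vanishing without framing}

\begin{theorem}\label{thm:unframed}
Let $W$ be a finite-dimensional $G$-module.
\begin{enumerate}
\item If $\mu$ is convex, then $R\Gamma(\frn^2/B,K\otimes\cO(\mu)\otimes W)\in D^{\le0}$.
\item If $\mu$ is decreasing and $J\subset\{1,\dots,n-1\}$, then $R\Gamma(\frn^2/B,K\otimes\cO(\mu+\alpha_J)\otimes W)\in D^{\le|J|}$.
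\end{enumerate}
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. For (2), combine \eqref{eq:trace}, Proposition~\ref{prop:cauchy} with $u=1$, and \eqref{eq:pull}. The complex is a direct sum of complexes built from
\[
\RHom\bigl(\Delta_{(0,\kappa')},W\otimes\theta_\mu\nabla_{(\kappa,0)}\bigr)\otimes\RHom(\Delta_\kappa,\tau_J\nabla_{\kappa'}).
\]
The first factor is in $D^{\le0}$ by Lemma~\ref{lem:walk} and Proposition~\ref{prop:pos}. The second is in $D^{\le|J|}$ by Lemma~\ref{lem:amp}.

For (1), let $f$ be a convex function that defines $\mu$. After adding a small generic positive affine function to $f$, we may assume that the numbers $\epsilon_i=\lceil f(i)\rceil-f(i)$, $0\le i\le n$, are distinct and nonzero. Put
\[
c=(\epsilon_0,\dots,\epsilon_{n-1}),\qquad c'=\mu+(\epsilon_1,\dots,\epsilon_n).
\]
Then $c'_i-c_i=f(i-1)-f(i)$, so $c'-c$ is decreasing.

Let $u\in S_m$ be the permutation that sorts $(\epsilon_1,\dots,\epsilon_{n-1})$ increasingly. Inserting $\epsilon_n$, respectively $\epsilon_0$, into the sorted list gives
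\[
g_{c'}=\theta_\mu T_uT_{n-1}T_{n-2}\cdots T_k,\qquad g_c=T_{u^+}T_1T_2\cdots T_{l-1}
\]
for some $k$ and $l$. For $\kappa\in\NN^m$, formula \eqref{eq:pull} and (E2) yield
\[
\theta_\mu\,p'^*T_u\nabla_\kappa=g_{c'}\nabla_{\nu'},\qquad p''^*T_u\Delta_\kappa=g_c\Delta_{\nu}.
\]
Here $\nu'$ and $\nu$ are obtained from $\kappa$ by inserting a zero in positions $k$ and $l$.

By \eqref{eq:trace} and Proposition~\ref{prop:cauchy}, our complex is a direct sum of complexes built from the $\RHom(\Delta_\nu,W\otimes g_c^{-1}g_{c'}\nabla_{\nu'})$. These lie in $D^{\le0}$ by Lemma~\ref{lem:walk} and Proposition~\ref{prop:pos}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The variety $H_n^S$ is flat and projective over the space of diagonals of $\frb_S$, and its fibre over zero is $P_n$. By the graded Nakayama lemma, applied to the top cohomology group, it suffices to prove
\begin{equation}\label{eq:goal}
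R\Gamma(P_n,K_S\otimes\cL^a\otimes\Lambda^k\cB)\in D^{\le0}.
\end{equation}
We are free to increase $a_1$, which preserves convexity. So we assume $a_1\ge1$, and in the dominant case also $a_1\ge a_2$.

\emph{Step 1: reduction to $a_n\ge1$ in the dominant case.} Suppose that $n\ge2$ and $a_n=0$, and put $S'=S\setminus\{n-1\}$. The equations in the last row filter $K_S$, with pieces
\[
K_{S'}\otimes\Lambda^j\cT_r\otimes\cL_n^{-j}[j].
\]
Here $r=n-1$ if $n-1\in S$, and $r=n-2$ otherwise. The bundle $\Lambda^k\cB$ is built from $\Lambda^k\cT_{n-1}^\vee$ and $\Lambda^{k-1}\cT_{n-1}^\vee\otimes\cL_n^{-1}$.

Push forward to $P_{n-1}$. Among the powers of $\cL_n$ that occur, only $\cL_n^0$ and $\cL_n^{-n}$ survive. The latter occurs only for $j=r=n-1$, and its push-forward is $(\det E)^{-1}[1-n]$. By \eqref{eq:E}, the surviving terms are $K_{S'}\otimes\Lambda^k\cT_{n-1}^\vee$ and possibly $K_{S'}\otimes\Lambda^{k-1}\cT_{n-1}^\vee$, without shifts. So \eqref{eq:goal} follows by induction on $n$.

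\emph{Step 2: the remaining cases.} On $P_n$ the commutator takes values in $[\frn,\frn]\subset\frn_S$. Hence $K_S$ is built from the complexes $K\otimes\cL^{\alpha_J}[\,|J|\,]$, $J\subset S$.

In the remaining cases, $a+\alpha_J$ has nonnegative entries and a positive first entry. Row $j\ge2$ contributes $j-2$ equations to $K$, and the weights of $\Lambda^kV^*$ have entries at least $-1$. So every weight $\nu$ of $K\otimes\cO(a+\alpha_J)\otimes\Lambda^kV^*$ satisfies $\nu_j>-j$ for all $j$. Lemma~\ref{lem:stab} gives
\[
R\Gamma(P_n,K\otimes\cL^{a+\alpha_J}\otimes\Lambda^k\cB)=\bigoplus_{d\ge0}R\Gamma\bigl(\frn^2/B,\,K\otimes\cO(a+\alpha_J)\otimes\Lambda^kV^*\otimes\Sym^dV^*\bigr).
\]
By Theorem~\ref{thm:unframed} this lies in $D^{\le|J|}$, which proves \eqref{eq:goal}.\qed

\section{Negative degrees and positivity}\label{sec:neg}

\subsection{At most five strands}
For $n\le5$ the group $B$ has finitely many orbits on $\frn$ \cite{Ka}; see also \cite{GR}. The commuting pairs $(X,Y)\in\frb\times\frn$ with $Y$ in a given orbit form a variety of dimension
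\[
\dim B\cdot Y+\dim\{X\in\frb\mid[X,Y]=0\}=\dim B .
\]
Since $\dim\frb_S+\dim\frn-\dim\frn_S=\dim B$, the section $[X,Y]\in\frn_S$ on $\frb_S\times\frn$ is regular. Thus $K_S$ resolves $\cO_{Z_n^S}$, and there is no hypercohomology in negative degrees. Together with Theorem~\ref{thm:A}, this proves Theorem~\ref{thm:B}(1).

As $\frb_\emptyset=\frn\oplus\CC$, the complex $K$ on $\frn\times\frn$ is a resolution as well. By Borel--Weil--Bott, the coefficient in $\cH_b$ of the character of an irreducible $G$-module $W$ is the bigraded Euler characteristic of $R\Gamma(\frn^2/B,K\otimes\cO(b)\otimes W^*)$. For convex $b$ this complex lies in degree zero, by Theorem~\ref{thm:unframed}(1). This proves the conjecture of \cite{BHMPS}, and with it Negu\c{t}'s conjecture, for $n\le5$.

\subsection{Six or more strands}
We prove Theorem~\ref{thm:B}(2). The expected dimension of $Z_n^S$ is $\dim H_n^S-\dim\frn_S=n$. For every $S$, the scheme $Z_n^S$ contains all chains of ideals $I_1\supset\dots\supset I_n$ in $\CC[x,y]$, with $I_j$ of colength $j$, that are supported at a single point of the line $y=0$.

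Let $\frm$ be the maximal ideal of such a point. Consider the chains with
\[
\frm=I_1\supset I_2\supset I_3=\frm^2\supset I_4\supset I_5\supset\frm^3 .
\]
There is a $\PP^1$ of choices for $I_2$ and a three-dimensional flag variety of choices for $(I_4,I_5)$. The ideal $I_5$ is generated by a quadric and $\frm^3$, so $\dim I_5/\frm I_5=1+(4-2)=3$. Hence there is a $\PP^2$ of choices for $I_6$. Each later step adds at least one parameter, since an $\frm$-primary ideal needs at least two generators. Moving the point along the line, we get
\[
\dim Z_n^S\ge 1+(1+3+2)+(n-6)=n+1 .
\]
So the section is not regular, and the cohomology sheaves of $K_S$ in degrees $0$ and $-1$ are both nonzero.

The words of length at most $n$ in $X,Y$, applied to $v$, generate each $\cT_j$. The relations among them determine the point of $H_n$. Hence the diagonal of $X$ and the bundles $\det\cT_j$, $2\le j\le n$, define a proper injective map from $H_n$ to the product of $\CC^n$ with projective spaces. This map is finite, and $\cL^a\cong\bigotimes_{j\ge2}(\det\cT_j)^{a_j-a_{j+1}}$.

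Apply Serre's theorem on this product. If all the differences $a_j-a_{j+1}$ are large, every cohomology sheaf of $K_S\otimes\cL^a\otimes\Lambda^k\cB$ is globally generated and has no higher cohomology. Then $\HH^{i,k}(S,a)$ is the space of sections of the $i$-th of these sheaves. It is nonzero for $i=0,-1$.\qed

\subsection{A negative coefficient}
It remains to finish the proof of Theorem~\ref{thm:C}. Appending a zero to $a$ does not change $F$ \cite[\S2.3]{GHSR}. So it suffices to compute the coefficient of $s^{159}$ in $F(50,35,30,5,1)$ at $q=t=s$.

Write $z_i$ for the equivariant class of $\cL_i$, and push forward from $P_6$ to $P_5$. The last row contributes the Koszul complex of $s^2\cT_4\otimes\cL_6^{-1}$. Since $a_6=1$, only its first two terms survive. By \eqref{eq:E},
\[
F=\chi\bigl(P_5,\,K\otimes z_2^{50}z_3^{35}z_4^{30}z_5^5\otimes\cE\bigr),\qquad
\cE=E-s^2\cT_4=1-(1-s)^2\sum_{i=1}^5z_i+s^2z_5 .
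\]
On the smooth projective variety $P_5$ we have $[K]=\Lambda_{-1}(O)$, and the cotangent bundle has class $\Omega$, where
\[
O=s^2\sum_{i+1<j}z_i/z_j,\qquad \Omega=\sum_iz_i^{-1}-5+(2s-1)\sum_{i<j}z_i/z_j .
\]
We localize to the fixed locus of the one-dimensional torus and expand in increasing powers of $s$. Let $P^d$ be the part of the fixed locus on which $z_i$ has weight $d_i$. Its points are flags of graded quotients of $\CC\langle X,Y\rangle$. So $d_1=0$, $d_2=1$, all later $d_j$ are positive, and at most two of the $d_j$ equal $1$.

\emph{Only $d^0=(0,1,1,2,2)$ contributes.} We bound the order in $s$ of $\Lambda_{-1}(O)/\Lambda_{-1}(\Omega^{\mathrm{mov}})$ on $P^d$, where $\Omega^{\mathrm{mov}}$ is the part of $\Omega$ of nonzero weight. The term $z_j^{-1}$ contributes $d_j$. A pair $i<j$ with $d_j-d_i=r$ contributes at least
\[
\min(0,2-r)+\min(0,-r)-2\min(0,1-r).
\]
This equals $-1$ for $r=1$ and $0$ otherwise. For each $j\le5$, there are at most $d_j$ indices $i<j$ with $d_i=d_j-1$. So the order is nonnegative. The class $\cE$ also has nonnegative order.

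The contribution of $P^d$ therefore has order at least
\[
50d_2+35d_3+30d_4+5d_5=15D_2+5D_3+25D_4+5D_5,\qquad D_j=d_1+\dots+d_j .
\]
Here $D_2=1$, $D_3\ge2$, $D_4\ge4$ and $D_5\ge6$, with equality throughout only for $d=d^0$. The bound is $155$ for $d^0$ and at least $160$ otherwise.

\emph{The contribution of $d^0$.} The variety $P^{d^0}$ is the product of $\PP^1$ with the variety of flags of quotients of ranks one and two of $\CC^2\otimes\CC^2$. The weight zero part of $O$ imposes that $XY-YX$ vanishes in the rank two quotient. This cuts out, transversally,
\[
\Gamma=\PP^1\times\mathrm{Fl}(\Sym^2\CC^2).
\]
On $\Gamma$ write $(z_1,\dots,z_5)=(1,\,sh,\,sh^{-1},\,s^2\xi,\,s^2\eta)$. Then $h+h^{-1}=2$ and $\xi+\eta+(\xi\eta)^{-1}=3$ in $K$-theory. The Weyl dimension formula gives
\[
\chi(\Gamma,h^e\xi^i\eta^j)=(e+1)\,w(i,j),\qquad w(i,j)=\tfrac12(i-j+1)(j+1)(i+2).
\]

In $(\Omega-O)|_\Gamma$ the terms of weights $-2$ and $-1$ cancel, and there are no terms of weight above $1$. The part of weight one is $sN$, where
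\[
N=h^3+2\xi\eta^{-1}-h\xi^{-1}-2\eta^{-1}.
\]
Also
\[
\cE|_\Gamma=s^2(\xi\eta)^{-1}+s^3\bigl(4-2(\xi\eta)^{-1}\bigr)-s^4\xi .
\]
The contribution is $s^{155}\chi\bigl(\Gamma,h^{15}\xi^{30}\eta^5\,\cE\sum_rs^r\Sym^rN\bigr)$. Its coefficient of $s^{159}$ is $\chi(\Gamma,h^{15}\xi^{30}\eta^5\,\Pi)$, where
\[
\Pi=-\xi+\bigl(4-2(\xi\eta)^{-1}\bigr)N+(\xi\eta)^{-1}\Sym^2N,
\]
\begin{multline*}
\Sym^2N=h^6+2h^3\xi\eta^{-1}+3\xi^2\eta^{-2}-h^4\xi^{-1}-2h^3\eta^{-1}\\
-2h\eta^{-1}-4\xi\eta^{-2}+2h(\xi\eta)^{-1}+\eta^{-2}.
\end{multline*}
The table lists the coefficient of $\xi^i\eta^j$ in $\Pi$, followed in brackets by $w(30+i,5+j)$.
\[
\begin{array}{c|cccc}
 & i=1 & i=0 & i=-1 & i=-2\\ \hline
j=0 & -1\ [2673] & 4h^3\ [2496] & -4h\ [2325] & \\
j=-1 & 8\ [2310] & -8\ [2160] & h^6-2h^3\ [2015] & 2h-h^4\ [1875]\\
j=-2 & & 2h^3-4\ [1792] & 4-2h-2h^3\ [1674] & 2h\ [1560]\\
j=-3 & 3\ [1485] & -4\ [1392] & 1\ [1302] &
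\end{array}
\]
Replace $h^e$ by $16+e$ and multiply by the bracketed numbers. The four rows give $-11172$, $13210$, $-6944$ and $3024$. Their sum is $-1882$, which proves Theorem~\ref{thm:C}.\qed

\end{document}
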